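\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Absence of colour symmetry breaking in the multicomponent $t$-$J$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a finite open chain the multicomponent $t$-$J$ model has a non-degenerate ground state in each colour sector. This leaves open whether degenerate, magnetically ordered ground states appear in the thermodynamic limit. We prove that they do not. For all $t,J>0$, all fillings and any number $y$ of fermion colours, every periodic ground state of the infinite chain is SU$(y)$ invariant. More generally, a state of subextensive excitation energy has no magnetic order of any spatial pattern, even for inhomogeneous couplings. We also prove that the ordering of energy levels is extensive: a polarization $m$ per site costs an energy of at least $(m/2)^{C/m}$ per site. We assume neither integrability nor a finite susceptibility, and the same results hold for the SU$(y)$ Hubbard chain.
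\end{abstract}
\maketitle

The $t$-$J$ and Hubbard chains are the standard examples of doped antiferromagnets, and it is generally accepted that quantum fluctuations keep them from ordering magnetically even at zero temperature. Away from special couplings, however, this belief rests on bosonization and on numerical work.

The rigorous theory of these chains began with Lieb and Mattis \cite{LM}, whose ordering of energy levels was carried over to the $t$-$J$ chain in Ref.~\cite{XA}. Angelucci and Sorella \cite{AS} extended Sutherland's model \cite{suth} of $x$ boson and $y$ fermion colours to arbitrary $J/t$. They proved that on an open chain its ground state is non-degenerate in every colour sector, ordered the levels for $y=2$, and conjectured that for any $y$ the fermion colours are equally populated. Hakobyan \cite{hak} later proved non-degeneracy, and ordering by dominance of Young diagrams, for SU$(y)$ Heisenberg and extended Hubbard chains. Aizenman and Lieb \cite{AL} obtained a version of the SU$(2)$ ordering at positive temperature.

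These theorems do not settle the thermodynamic limit. They allow a ferromagnet to have the same energy per site as the singlet. A unique singlet ground state is also compatible with N\'eel order, as the antiferromagnet on the cubic lattice shows \cite{KLS}. Arguments of Mermin--Wagner type need a positive temperature \cite{KT}, and Coleman's theorem \cite{col} has no general lattice analogue \cite{WKL}. The known criteria for unbroken symmetry \cite{momoi} assume a finite susceptibility, which is available only in special cases, such as integrable chains and the attractive Hubbard model \cite{KK}. The closest unconditional result that we know is that of Aizenman and Nachtergaele \cite{AN} (see also Ref.~\cite{ADW}). It excludes N\'eel order in undoped singlet-projector chains with uniform or alternating couplings, and relies on FKG inequalities which are not known to survive doping.

Here we show that, for the whole family of Ref.~\cite{AS}, the thermodynamic limit produces no degeneracy in the fermion colours and keeps the ordering of levels strict. We use world-line loops as in Refs.~\cite{AL,AN}. The place of the FKG inequalities is taken by a planarity bound, inspired by the trifurcation argument of Burton and Keane \cite{BK}, and by a variational step which would increase any non-zero order parameter beyond its maximal value.

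Take an open chain of $N$ sites. Each site holds one particle, of one of $y\ge2$ fermion colours $\alpha=1,\dots,y$ or of $x\ge0$ boson colours. Let $P_{i,i+1}$ interchange the site labels $i,i+1$ in a product of creation operators, and let $P^K_{i,i+1}$ and $P^M_{i,i+1}$ be its restrictions to particles of different and of equal statistics. The $B^xF^y_J$ chain is
\begin{equation}
H=-\sum_{i=1}^{N-1}\Big(t_iP^K_{i,i+1}+\frac{J_i}{2}P^M_{i,i+1}\Big)+V .
\label{tJ}
\end{equation}
We treat at the same time the SU$(y)$ Hubbard chain
\begin{equation}
H=-\sum_{i=1}^{N-1}t_i\sum_{\alpha=1}^y\big(c^\dagger_{\alpha,i}c_{\alpha,i+1}+{\rm h.c.}\big)+V .
\label{hub}
\end{equation}
In both cases $V=\sum_iv_i(n_i,n_{i+1})$, where $n_i$ is the number of fermions at site $i$ and the $v_i$ are real functions. Thus $V$ may contain a Hubbard interaction of either sign and a chemical potential. Our only assumption is that, for a fixed $\kappa>0$,
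\begin{equation}
\kappa\le t_i,J_i\le1/\kappa,\qquad |v_i|\le1/\kappa .
\label{bounds}
\end{equation}
The model of Ref.~\cite{AS} has $t_i=t$, $J_i=J$ and $V=0$. Both Hamiltonians commute with the SU$(y)$ rotations of the fermion colours and with the number $N^\alpha$ of particles of each colour. An operator commuting with all the $N^\alpha$ is called {\em neutral}. We write $d$ for the number of states of a site, and $C$ for constants that depend only on $\kappa,x,y$ and may change from line to line.

Let $E_0$ be the lowest eigenvalue of $H$ over all sectors, and let $\Delta=\langle H\rangle-E_0$ be the excitation energy of a state, pure or mixed. A {\em low-energy sequence} is a sequence of chains obeying Eq.~(\ref{bounds}), with $N\to\infty$, and of states with $\Delta=o(N)$. The couplings may depend on $N$. For periodic couplings, the usual subadditivity argument shows that the energy per site $e$ at given colour densities exists and is convex and Lipschitz. Hence the ground states at any fixed fermion density form a low-energy sequence once a suitable chemical potential is included in $V$.

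We first choose a convenient basis. Call the colours $1$ and $2$ up and down. A site {\em carries a spin} if it holds exactly one particle of these two colours. The {\em letter} of a site is its content with up and down not distinguished. Put $|s\rangle=|\!\uparrow,\downarrow\rangle-|\!\downarrow,\uparrow\rangle$.

For the model (\ref{tJ}) we order the creation operators by site. We include a factor $-1$ for each pair of fermions, other than a pair of spins, whose left member has the larger colour. Then $P_{i,i+1}$ exchanges two different letters with amplitude $+1$, is diagonal on two equal spinless letters, and equals $|s\rangle\langle s|-1$ on two spins.

For the model (\ref{hub}) we write first the up and down operators, by site and with up before down, then those of colour $3$ by site, and so on. Denote an up-down pair on one site by $\updownarrow$. The hopping of the first two colours consists of
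\[
|\sigma,0\rangle\langle0,\sigma|,\qquad
-|\!\updownarrow,\sigma\rangle\langle\sigma,\updownarrow\!|,\qquad
\big(|\!\updownarrow,0\rangle+|0,\updownarrow\rangle\big)\langle s|
\]
and their adjoints, while the other colours hop with a plus sign. We then include a factor $(-1)^k$ for each $\updownarrow$ that has $k$ spins to its left.

In both models we finally number the spins from the left, as in the squeezed chain of Ref.~\cite{OS}. We set $|+\rangle=|\!\uparrow\rangle$, $|-\rangle=|\!\downarrow\rangle$ for spins of odd rank, and $|+\rangle=|\!\downarrow\rangle$, $|-\rangle=-|\!\uparrow\rangle$ for spins of even rank. For a pair with $k$ spins to its left, $|s\rangle=(-1)^k(|{+}{+}\rangle+|{-}{-}\rangle)$. All signs now cancel, and $H$ becomes a nearest-neighbour operator on an ordinary tensor product,
\begin{equation}
H=D-\sum_Ka_KK,\qquad \kappa/2\le a_K\le1/\kappa .
\label{moves}
\end{equation}
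Here $D$ is a sum of bounded functions of the two letters on a bond. Each {\em move} $K$ turns a given pair of letters on a bond into another given pair. It leaves the spins in place, or carries one spin across the bond, or acts as a {\em cap} $\langle{+}{+}|+\langle{-}{-}|$, as a {\em cup} $|{+}{+}\rangle+|{-}{-}\rangle$, or as a cap followed by a cup. There are at most $C$ moves per bond, and the adjoint of a move is a move. A spin can always be carried onto a neighbouring spinless site, and two neighbouring spins can always be capped.

Let $\tau^x_i,\tau^y_i,\tau^z_i$ be the Pauli matrices in the basis $|\pm\rangle$, set to zero on spinless sites. They differ from the physical Pauli matrices $\sigma_i^x,\sigma_i^y,\sigma_i^z$ by signs that depend only on the letters of the chain. Every bond term of Eq.~(\ref{moves}) commutes with $\tau^y_i+\tau^y_{i+1}$. The two staggered magnetizations $X=\sum_i\tau^x_i$ and $Z=\sum_i\tau^z_i$ are therefore related by a symmetry of $H$.

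With $M=N^1-N^2$, consider the Gibbs state with partition function
\begin{equation}
{\cal Z}={\rm Tr}\,e^{\,bM-\beta(H-hX)},\qquad 0\le h\le1,\quad b\ge0,\quad hb=0 .
\label{gibbs}
\end{equation}
The trace runs over all states, or over those with given $N^1+N^2,N^3,N^4,\dots$. Write $\tau^x_i=G_i-(\tau^z_i)^2$, where $G_i=(|+\rangle+|-\rangle)(\langle+|+\langle-|)$ is called a {\em cut}, and expand in moves and cuts. A term of the Dyson series is a periodic history of the letters, with finitely many such {\em events} at imaginary times $s\in(0,\beta)$.

The world lines of the spins, joined by caps and cups and interrupted by cuts, form disjoint simple curves on the space-time cylinder. A curve is either a loop or an open curve ending at two cuts. The value of $\tau^z$ is constant along a curve and otherwise free. Along a loop the parity of the rank changes exactly at caps and cups. A loop thus contributes $\pm1$ to $M$ if it winds around the cylinder, and $0$ otherwise. If $W$ is the number of winding loops, a history has the positive weight
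\begin{equation}
2^{\#{\rm curves}}(\cosh b)^W\,
e^{-\int_0^\beta[D+h\sum_i(\tau^z_i)^2]\,ds}
\prod_{\rm moves}a_K\,ds\prod_{\rm cuts}h\,ds .
\label{weight}
\end{equation}
We denote by $\mathbb P$ and $\mathbb E$ the resulting probability and expectation, which are invariant under time translations. For sites at time zero,
\begin{equation}
\langle\tau^z_i\tau^z_j\rangle=\mathbb P(i,j\mbox{ lie on one curve}),\qquad
\langle\tau^x_i\rangle=\mathbb P(i\mbox{ lies on an open curve}).
\label{dict}
\end{equation}
The second formula holds because an extra cut adds a curve only if it falls on an open one. For $h=0$ we also have $\langle M\rangle=\tanh b\;\mathbb EW$. The mean rates of a move and of a cut are $a_K\langle K\rangle\le C$ and $h\langle G_i\rangle\le2h$.

Divide the chain into consecutive blocks $I$ of $\ell$ sites, the last one possibly shorter. Let $r_I$ be the number of open curves and winding loops that meet $I$ at time zero. The following estimate is the source of all our results.
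\begin{description}
\item[(A)] {\em If $0<\delta\le1$ and $\beta/\delta$ is an integer, then}
\begin{equation}
\frac1N\sum_I\mathbb P(r_I\ge4)\le C\delta+e^{4b}\Big(\frac{C\ell}{\delta}\Big)^{2\ell}\Big(h+\frac1\beta\Big).
\label{few}
\end{equation}
\end{description}

Open the cylinder along $s=0$. The curves fall into loops and {\em arcs}, an arc having two ends, each at a cut or at $s=0,\beta$. The number $n_A$ of arcs is at most $N$ plus the number of cuts, so $\mathbb En_A\le N+2\beta hN$. Tile space-time with the rectangular cells $Q=I\times[k\delta,(k+1)\delta]$.

A {\em tripod} consists of three paths from a common point which end on three different arcs and otherwise avoid all curves. Suppose that $n_T$ cells contain a tripod in their interior. Choose one tripod in each, and contract every arc to a point. The result is a simple bipartite planar graph with $n_T+n_A$ vertices and $3n_T$ edges. By Euler's formula such a graph has at most twice as many edges as vertices. Hence
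\begin{equation}
n_T\le2n_A .
\label{euler}
\end{equation}

Call a cell {\em crowded} if no event touches its sites during its time interval and at least four different arcs pass through it. Group the spins of a crowded cell into consecutive pairs from the left. Select pairs in this order until the selected world lines belong to at least three arcs. This does happen, since at most one spin is unpaired, and the selected lines then belong to three or four arcs. For each selected pair in turn, insert moves that carry the left spin next to the right one, apply a cap and a cup, and carry it back. This takes $n\le2\ell$ moves, all inside $Q$, and restores the letters.

The cell now contains a tripod. Indeed, follow any of the three or four arcs from one of its ends until it first reaches a selected line. That piece is unchanged, and it now continues into a new cap or cup. There are at least six such ends, so at least three different arcs run through the new caps and cups. The gaps between caps and cups, together with the strips between successive pairs, form a connected region free of curves that borders all of them.

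We compare the weights (\ref{weight}) before and after the insertion. The number of curves drops by at most $\ell$, and $W$ drops by at most $4$. The exponent changes by at most $C\ell\delta$. The new amplitudes, integrated over their ordered times, give at least $(\kappa\delta/2)^n/n!$. The old history is recovered by erasing the events in $Q$, so the map is injective, and
\[
\mathbb P(Q\mbox{ is crowded})\le e^{4b}(C\ell/\delta)^{2\ell}\,\mathbb P(Q\mbox{ contains a tripod}).
\]
If four open curves or winding loops meet the bottom of a cell, then either the cell is crowded or an event touches it. The mean number of cells touched by events is at most $C\beta N$. Summing over cells, using Eq.~(\ref{euler}) and dividing by $N\beta/\delta$, we obtain (A).

$\bullet$ Our main result is that a colour rotation cannot be detected locally in a state of low energy.
\begin{description}
\item[(B)] {\em Fix $g\in{\rm SU}(y)$ and a range $R$. Let $O_i$ be any neutral operators of norm at most one acting on the sites $i,\dots,i+R-1$, with arbitrary dependence on $i$ and $N$. Along every low-energy sequence,}
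\begin{equation}
\frac1N\sum_i\big|\langle gO_ig^{-1}\rangle-\langle O_i\rangle\big|\longrightarrow0 .
\label{main}
\end{equation}
\end{description}
We treat in turn the staggered magnetization, the operators diagonal in the colours, and the general case.

{\em First step.} Let $E_0(h)$ be the lowest eigenvalue of $H-hX$, an even and concave function of $h$. Define
\[
u(h)=\limsup_{N\to\infty}\ \sup\frac{E_0-E_0(h)}{hN},\qquad u_0=\lim_{h\downarrow0}u(h),
\]
where the supremum is over all couplings obeying Eq.~(\ref{bounds}). The function $u$ is non-decreasing, with values in $[0,1]$. By the variational principle, for any states and any $h'>0$,
\begin{equation}
\frac{\langle X\rangle}N\le u(h')+\frac{\Delta}{h'N}+o(1).
\label{var}
\end{equation}
We show that $u_0=0$.

Fix $0<h\le1$ and take a sequence of chains attaining $u(h)$. Consider the Gibbs states (\ref{gibbs}) on the full space, with $b=0$ and $\beta=N$. Their entropy is at most $N\ln d$, so $\langle H-hX\rangle\le E_0(h)+\ln d$. It follows that
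\begin{equation}
\langle X\rangle/N\ge u_0-o(1),\qquad \Delta\le hN+\ln d .
\label{start}
\end{equation}
Taking $1/\delta$ to be a suitable integer, we see that the left side of Eq.~(\ref{few}) is at most $\epsilon_\ell(h)+o(1)$, where $\epsilon_\ell(h)\to0$ as $h\to0$ at fixed $\ell$.

Let $X_I$ and $Z_I$ be the sums of $\tau^x_i$ and $\tau_i^z$ over a block. Let $\nu_\gamma$ be the number of sites of the block that lie on the curve $\gamma$ at time zero. By Eq.~(\ref{dict}), $\langle Z_I^2\rangle=\mathbb E\sum_\gamma\nu_\gamma^2$ and $\langle X_I\rangle=\mathbb E\sum_{\gamma\ {\rm open}}\nu_\gamma$. When $r_I\le3$ the last sum has at most three non-zero terms. The Schwarz inequality then gives
\[
\langle Z_I^2\rangle\ge\tfrac13\langle X_I\rangle^2-\ell^2\,\mathbb P(r_I\ge4),
\]
and, after summing over blocks,
\begin{equation}
\frac1{N\ell}\sum_I\langle Z_I^2\rangle\ge\frac{u_0^2}3-\ell\,\epsilon_\ell(h)-o(1).
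\label{transverse}
\end{equation}

So order along the field forces order transverse to it, and we can turn the latter into the direction of the field. In each block choose a site $k$ with $\langle\tau^z_kZ_I\rangle\ge\langle Z_I^2\rangle/\ell$. For $0<\theta<1$ set
\[
U=\prod_I\exp\Big(-\frac{i\theta}2\,\tau^z_k\sum_{j\in I,\ j\ne k}\tau^y_j\Big).
\]
For $j\ne k$ in the block, $U^\dagger\tau^x_jU=\tau^x_j\cos(\theta\tau^z_k)+\tau^z_j\tau^z_k\sin\theta$. Therefore
\begin{equation}
\langle U^\dagger X_IU\rangle\ge\langle X_I\rangle+\frac{\sin\theta}{\ell}\langle Z_I^2\rangle-\frac{\theta^2}2|I|-3 .
\label{gain}
\end{equation}
The unitary $U$ commutes with every bond term that lies inside a block and avoids its site $k$. It thus changes the energy by at most $C$ per block. Applying Eq.~(\ref{var}) to the transformed states and using Eqs.~(\ref{start})--(\ref{gain}), we find for $N\to\infty$
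\[
u_0+\frac{u_0^2}3\sin\theta-\frac{\theta^2}2-\ell\,\epsilon_\ell(h)-\frac3\ell
\le u(h')+\frac{h+C/\ell}{h'} .
\]
Let $h\to0$, then $\ell\to\infty$, then $h'\to0$. What remains is $u_0^2\sin\theta\le3\theta^2/2$ for all small $\theta$. Hence $u_0=0$.

{\em Second step.} Let $Y_i$ be a product of Pauli matrices on some of the sites $i,\dots,i+R-1$, times a real function of the letters of the chain of modulus at most one. Assume that the set $A_i$ of sites carrying $\sigma^y$ or $\sigma^z$ has odd cardinality. We claim that for $h>0$
\begin{equation}
{\rm Tr}\,e^{-\beta(H-h\sum_iY_i)}\le{\rm Tr}\,e^{-\beta(H-RhZ)} .
\label{dom}
\end{equation}
Expand the left side in the moves and in the $Y_i$. Each loop contributes, up to a sign, the trace of the product of the Pauli matrices inserted on it. This trace has modulus at most $2$, and it vanishes unless the total number of factors $\sigma^y,\sigma^z$ is even. Every term is therefore bounded by the one in which $Y_i$ is replaced by $\prod_{j\in A_i}\tau^z_j$. For a given history the resummed series is the average of
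\[
\exp\Big(h\int_0^\beta ds\sum_i\prod_{j\in A_i}\tau^z_j(s)\Big)
\]
over independent signs attached to the loops.

Since $|A_i|$ is odd, each non-zero product in the exponent is the product of the signs of a non-empty set of distinct loops. Number the loops, and assign the pair $(i,s)$ to the last loop of that set. A loop $\gamma$ of total vertical length $|\gamma|$ receives a set of pairs of measure at most $R|\gamma|$. Averaging the signs from the last to the first, as in Azuma's inequality \cite{azuma}, gives the bound $\prod_\gamma\cosh(Rh|\gamma|)$. This is exactly the corresponding factor for the right side of Eq.~(\ref{dom}), which proves the claim.

Letting $\beta\to\infty$ and rotating $Z$ into $X$, we get $H-h\sum_iY_i\ge E_0(Rh)$. Along a low-energy sequence this gives $N^{-1}\sum_i\langle Y_i\rangle\le Ru(Rh)+o(1)$. The signs of the $Y_i$ are arbitrary and $u_0=0$, so $N^{-1}\sum_i|\langle Y_i\rangle|\to0$.

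Now let the $O_i$ be diagonal in the letters, not necessarily neutral, and let $g$ be the spin rotation by $\pi$ about the $x$ axis. Then $O_i-gO_ig^{-1}$ is a combination of a bounded number of operators $Y_i$ with bounded coefficients, so Eq.~(\ref{main}) holds. Rotations preserve both low-energy sequences and this class of operators, so the axis may be arbitrary. Every rotation is a product of two rotations by $\pi$, and Eq.~(\ref{main}) follows for all $g$ in the SU$(2)$ of the colours $1,2$.

In particular it holds for $O_i$ diagonal in the colours, and the same argument applies to any other pair of fermion colours. The elements $g$ for which Eq.~(\ref{main}) holds for all such $O_i$ and all low-energy sequences form a group, again because a rotated low-energy sequence has low energy. This group contains all the two-colour SU$(2)$ subgroups, so it is SU$(y)$.

{\em Third step.} We need a stable form of the Perron--Frobenius argument of Ref.~\cite{AS}. Use the basis $|a\rangle$ of that work, with creation operators grouped by colour and ordered by site within each group. Let $T$ run over the elementary exchanges on the bonds. For Eq.~(\ref{tJ}) these exchange the two particles, and for Eq.~(\ref{hub}) they exchange the two occupation numbers of one colour. The only off-diagonal elements of $H$ are $\langle Ta|H|a\rangle=-c_T(a)$, with $c_T(a)\ge\kappa/2$ for $Ta\ne a$. We set $c_T(a)=0$ for $Ta=a$.

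A density matrix can be written as $\rho_{ab}=\sqrt{p_ap_b}\,(w_a,w_b)$, where $p$ is a probability and the $w_a$ are unit vectors in an auxiliary space. Put $|\phi\rangle=\sum_a\sqrt{p_a}\,|a\rangle$. We claim that along a low-energy sequence, for neutral $O_i$ as in (B),
\begin{equation}
\frac1N\sum_i\big|\langle O_i\rangle-\langle\phi|O_i|\phi\rangle\big|\longrightarrow0 .
\label{PF}
\end{equation}
The starting point is the identity
\begin{equation}
\langle H\rangle-\langle\phi|H|\phi\rangle=\frac12\sum_{T,a}c_T(a)\sqrt{p_ap_{Ta}}\;\|w_a-w_{Ta}\|^2 .
\label{dirichlet}
\end{equation}
Both this quantity and $\langle\phi|H|\phi\rangle-E_0$ are non-negative, so both are $o(N)$.

For $0<\lambda\le1/9$, let $\pi_T$ be the total probability of the configurations $a$ with $p_{Ta}<\lambda^2p_a$. We show that
\begin{equation}
\sum_T\pi_T\le C\sqrt\lambda\,N+o(N).
\label{harnack}
\end{equation}
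For any probability $q$, the energy of $\sum_a\sqrt{q_a}|a\rangle$ is
\[
{\cal E}(q)=\sum_aq_aH_{aa}-\sum_T\sum_ac_T(a)\sqrt{q_aq_{Ta}} .
\]
It has one linear term per bond and one term per exchange. Each term is bounded and convex in $q$, and it is unchanged when $q$ is transformed by an exchange on a disjoint bond. Take a family ${\cal F}$ with one exchange on every third bond, and let $q=\prod_{T\in{\cal F}}(1-\lambda+\lambda T)\,p$. The bond of a given term meets that of at most one $T\in{\cal F}$. By convexity, the term at $q$ is at most its value at $q^T=(1-\lambda)p+\lambda Tp$, or at $p$ if there is no such $T$. It therefore exceeds its value at $p$ by at most $C\lambda$.

For the term of $T\in{\cal F}$ itself we use
\[
q^T_a\,q^T_{Ta}\ge\max\{p_ap_{Ta},\ \lambda(1-\lambda)p_a^2\}.
\]
No square root decreases, and those with $p_{Ta}<\lambda^2p_a$ increase by at least $\frac12\sqrt\lambda\,p_a$. Hence
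\[
E_0\le{\cal E}(q)\le{\cal E}(p)+C\lambda N-\frac\kappa4\sqrt\lambda\sum_{T\in{\cal F}}\pi_T .
\]
At most $3y$ families cover all exchanges, and Eq.~(\ref{harnack}) follows.

Call a family of functions $0\le f_i(a)\le2$ negligible if $\sum_{i,a}p_af_i(a)^2=o(N)$. For a function $0\le f\le2$ we have
\begin{align*}
\sum_ap_a\|w_a-w_{Ta}\|^2&\le\lambda^{-1}\sum_a\sqrt{p_ap_{Ta}}\,\|w_a-w_{Ta}\|^2+4\pi_T,\\
\sum_ap_af(Ta)^2&\le\lambda^{-2}\sum_ap_af(a)^2+4\pi_T .
\end{align*}
Let $T_i$ be the identity or an exchange within the window $i,\dots,i+R-1$, so that each exchange occurs for at most $R$ values of $i$. Use Eqs.~(\ref{dirichlet}) and (\ref{harnack}), with $N\to\infty$ and then $\lambda\to0$. The first inequality shows that $\|w_a-w_{T_ia}\|$ is negligible. The second shows that $f_i(T_ia)$ is negligible whenever $f_i(a)$ is. By induction and the triangle inequality, $\|w_a-w_{\Pi_ia}\|$ is negligible for any products $\Pi_i$ of a bounded number of exchanges within the windows.

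Two configurations of a window with the same colour numbers are linked by such a product. A neutral $O_i$ is therefore a sum of a bounded number of operators $|a\rangle\mapsto F(a)|\Pi_ia\rangle$ with $|F|\le1$. For each of these the difference in Eq.~(\ref{PF}) is at most
\[
\sum_a\sqrt{p_ap_{\Pi_ia}}\,\|w_a-w_{\Pi_ia}\|\le\Big(\sum_ap_a\|w_a-w_{\Pi_ia}\|^2\Big)^{1/2}.
\]
This proves Eq.~(\ref{PF}). Since the sequence was arbitrary, there are numbers $\eta_L\to0$ that bound its left side for all chains of $L$ sites, all choices of the $O_i$, and all states with $\Delta\le\sqrt L$.

To finish, divide the chain into intervals $\Lambda$ of $L$ sites and a shorter remainder. Let $\Delta_\Lambda$ be the excitation energy of the reduced state for the Hamiltonian of $\Lambda$. A product of ground states of the intervals is a trial state for $H$, so $\sum_\Lambda\Delta_\Lambda\le CN/L+o(N)$. All but a fraction $CL^{-1/2}+o(1)$ of the intervals thus have $\Delta_\Lambda\le\sqrt L$.

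On these intervals we apply the bound $\eta_L$ to the reduced state and to its rotation by $g$, which has the same energy. The two associated vectors obey $\|\phi-\phi'\|^2\le\sum_a|p_a-p'_a|$. By the second step, used with range $L$, the average of this quantity over the intervals tends to zero as $N\to\infty$. The upper limit of the left side of Eq.~(\ref{main}) is therefore at most $2\eta_L+CL^{-1/2}+2R/L$, where the last term accounts for windows not contained in an interval. Letting $L\to\infty$ proves (B).

$\bullet$ Suppose now that the couplings are periodic. We consider states of the infinite chain on the local observables of even fermion parity. A {\em periodic ground state} is one that is invariant under some translation and has the least energy per site among all such states. Fixing the fermion density is again equivalent to adding a chemical potential. For these states the restriction to neutral operators can be removed.
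\begin{description}
\item[(C)] {\em Every periodic ground state $\omega$ satisfies $\omega(gOg^{-1})=\omega(O)$ for all $g\in{\rm SU}(y)$ and all local observables $O$.}
\end{description}

Let $k$ be a common period of $\omega$ and of the couplings. The restrictions of $\omega$ to long intervals form a low-energy sequence, because repeating the ground state of an interval gives a periodic trial state. Applying (B) to the translates of $O$ by multiples of $k$ proves the statement for neutral $O$.

The ground states of period $k$ form a closed face of the set of states of period $k$. By the Krein--Milman theorem we may thus assume that $\omega$ is extremal in that set. Such a state clusters in the mean \cite{BR}: if $O^{(r)}$ is the translate of a local observable $O$ by $rk$ sites, then
\[
\lim_{L\to\infty}\frac1L\sum_{r=1}^L\omega(O^\dagger O^{(r)})=|\omega(O)|^2 .
\]
By linearity we may also assume that $O$ changes each $N^\alpha$ by a definite amount. Then $O^\dagger O^{(r)}$ is neutral, so the function $f(g)=\omega(gOg^{-1})$ has constant modulus.

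Suppose that this modulus is not zero, and let $g_\theta$ be a circle subgroup of a two-colour SU$(2)$. The function $f(gg_\theta)$ is a trigonometric polynomial of constant modulus, so it equals $f(g)e^{in\theta}$ for an integer $n$. The circle is contractible in SU$(2)$ and $f$ has no zeros, hence $n=0$. These circles generate SU$(y)$, so $f$ is constant and (C) is proved.

$\bullet$ The estimate (A) also gives a quantitative ordering of the energy levels. Fix $N^1+N^2$ and all the other colour numbers. Let $E(M)$ be the lowest energy with $N^1-N^2=M$, and let $E_{\min}$ be its minimum over $M$. By SU$(2)$ symmetry the minimum is attained at $|M|\le1$.
\begin{description}
\item[(D)] {\em For all couplings obeying Eq.~(\ref{bounds}), and for $M=mN\ge24$,}
\begin{equation}
E(M)-E_{\min}\ge N\,(m/2)^{C/m}.
\label{order}
\end{equation}
\end{description}

Use Eq.~(\ref{gibbs}) with the restricted trace and $h=0$, and choose
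\[
b=\frac{2(1+\ln d)}m,\qquad \ell=\Big\lceil\frac{24}m\Big\rceil,\qquad \delta=\frac m{8C\ell},
\]
where $C\ge1$ is the constant of Eq.~(\ref{few}). Let $\beta$ be the least multiple of $\delta$ above $8\ell m^{-1}e^{4b}(C\ell/\delta)^{2\ell}$. Every winding loop meets the line $s=0$, and $r_I\le\ell$. Hence (A) gives
\[
\langle M\rangle\le\mathbb EW\le3\Big(\frac N\ell+1\Big)+\ell\sum_I\mathbb P(r_I\ge4)\le\frac{mN}2 .
\]
Since $\ln{\cal Z}$ is convex in $b$ with derivative $\langle M\rangle$, we get ${\cal Z}(b)\le e^{bmN/2}{\cal Z}(0)$. On the other hand ${\cal Z}(b)\ge e^{bmN-\beta E(M)}$ and ${\cal Z}(0)\le d^Ne^{-\beta E_{\min}}$. Together these give
\[
\beta\,[E(M)-E_{\min}]\ge N(bm/2-\ln d)=N .
\]
Our choices satisfy $\ln\beta\le Cm^{-1}\ln(2/m)$ with a new constant $C$, and (D) follows.

For periodic couplings the energy per site $e(m)$ is even and convex in $m$. Eq.~(\ref{order}) then yields
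\begin{equation}
e(m)-e(m')\ge\Big(1-\frac{m'}m\Big)\Big(\frac m2\Big)^{C/m},\qquad 0\le m'<m ,
\label{strict}
\end{equation}
and the same holds for any pair of fermion colours. A list of densities that is lower in the dominance order is reached by finitely many transfers from a richer to a poorer colour. Thus the energy {\em per site} increases strictly in the dominance order of the fermion colour densities. In particular, equal densities are its only minimizer at a given filling, which is the thermodynamic counterpart of the conjecture in Ref.~\cite{AS}.

$\bullet$ For $y=2$ our results apply to the Hubbard chain, to the antiferromagnetic $t$-$J$ chain $BF^2_J$, and to the chain $B^2F^2$ of Essler, Korepin and Schoutens \cite{EKS}. By (C), their periodic ground states have no ferromagnetic, N\'eel, spin-nematic, vector-chiral or triplet pairing order at any filling.

Incommensurate magnetic order is excluded by (B). In an arbitrary field $\vec h_i$ with $|\vec h_i|\le h$, coupled to the electron spins $\vec S_i$, a ground state has $\Delta\le hN$. Applying (B) to the components of the spin, with $g$ a rotation by $\pi$, gives
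\[
\lim_{h\to0}\ \limsup_{N\to\infty}\ \frac1N\sum_i|\langle\vec S_i\rangle|=0 .
\]

The symmetric ground states of the finite chains have no long-range spin order either. Given a site $j$, put $A=(1+S^z_j)^{1/2}$ and replace a state $\rho$ by $A\rho A/\langle A^2\rangle$. The operator $A$ commutes with all but two bond terms, and $\frac12\le A^2\le\frac32$. The new excitation energy is therefore at most $3\Delta+C$. Applying (B) to $S^z_i$ in both states, and then rotating the axes, we find that along any low-energy sequence
\[
\max_j\ \frac1N\sum_i|\langle\vec S_i\cdot\vec S_j\rangle|\longrightarrow0 .
\]

Closing the chain into a ring, with any flux, changes $H$ by a bounded operator. These conclusions thus hold on rings as well, where the finite-size ordering theorem can fail. By (D), the total spin of a ground state of a ring is $O(N\ln\ln N/\ln N)$.

In summary, the thermodynamic limit of the multicomponent $t$-$J$ and Hubbard chains neither breaks the fermion colour symmetry nor flattens the ordering of the levels. Some lower bound on the exchange is needed, because at $J=0$ all the spin states of the $t$-$J$ chain are degenerate. The restriction to fermions is needed too, because the boson colours are fully polarized in the ground state \cite{AS}. We do not claim that the infinite chain has a single ground state, since dimerization, charge order and phase separation are all compatible with SU$(y)$ invariance. Our proof of (B) gives no useful decay rate for the correlations, and for uniform chains the bound (D) is presumably far from the true cost of a small polarization. Sharpening these two points remains open.

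\begin{thebibliography}{99}
\bibitem{LM} E. Lieb and D. Mattis, Phys. Rev. {\bf 125}, 164 (1962); J. Math. Phys. {\bf 3}, 749 (1962).
\bibitem{XA} T. Xiang and N. d'Ambrumenil, Phys. Rev. B {\bf 46}, 599 (1992).
\bibitem{AS} A. Angelucci and S. Sorella, {\em Some exact results for the multicomponent $t$-$J$ model}, arXiv:cond-mat/9609107.
\bibitem{suth} B. Sutherland, Phys. Rev. B {\bf 12}, 3795 (1975).
\bibitem{hak} T. Hakobyan, Nucl. Phys. B {\bf 699}, 575 (2004); SIGMA {\bf 6}, 024 (2010).
\bibitem{AL} M. Aizenman and E. H. Lieb, Phys. Rev. Lett. {\bf 65}, 1470 (1990).
\bibitem{KLS} T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. {\bf 53}, 1019 (1988).
\bibitem{KT} D. K. Ghosh, Phys. Rev. Lett. {\bf 27}, 1584 (1971); T. Koma and H. Tasaki, Phys. Rev. Lett. {\bf 68}, 3248 (1992).
\bibitem{col} S. Coleman, Commun. Math. Phys. {\bf 31}, 259 (1973).
\bibitem{WKL} H. Watanabe, H. Katsura, and J. Y. Lee, arXiv:2310.16881; A. Nahum, arXiv:2506.21540.
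\bibitem{momoi} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. {\bf 85}, 377 (1991); B. S. Shastry, J. Phys. A {\bf 25}, L249 (1992); T. Momoi, J. Stat. Phys. {\bf 85}, 193 (1996).
\bibitem{KK} K. Kubo and T. Kishi, Phys. Rev. B {\bf 41}, 4866 (1990).
\bibitem{AN} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. {\bf 164}, 17 (1994), Theorem 5.1.
\bibitem{ADW} M. Aizenman, H. Duminil-Copin, and S. Warzel, Ann. Henri Poincar\'e {\bf 21}, 2737 (2020). This work applies the Burton--Keane argument to the loops of the undoped chain.
\bibitem{BK} R. M. Burton and M. Keane, Commun. Math. Phys. {\bf 121}, 501 (1989).
\bibitem{OS} M. Ogata and H. Shiba, Phys. Rev. B {\bf 41}, 2326 (1990).
\bibitem{azuma} K. Azuma, T\^ohoku Math. J. {\bf 19}, 357 (1967).
\bibitem{BR} O. Bratteli and D. W. Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed. (Springer, New York, 1987), Sec. 4.3.
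\bibitem{EKS} F. H. L. Essler, V. E. Korepin, and K. Schoutens, Phys. Rev. Lett. {\bf 68}, 2960 (1992).
\end{thebibliography}
\end{document}
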